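\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,times}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ssum}[1]{\sum_{\substack{#1}}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{A short proof of Ford's theorem on Pratt trees with missing primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\PP$ be a set of primes which contains, along with each member $p$, all prime
divisors of $p-1$. Ford proved that if $\PP$ misses even one prime, then it has
$O(x^{1-\delta})$ members up to $x$, for some $\delta>0$ depending only on the missing
prime. We give a short proof, based on one linear inequality between sums over residue
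classes. It uses no information about primitive roots; the only results quoted are
Brun's upper bound sieve and Mertens' estimates.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\PP$ be a set of primes with the closure property
\begin{equation}\label{closed}
p\in\PP \ \text{ and } \ q\mid (p-1) \quad\implies\quad q\in\PP .
\end{equation}
We reserve the letters $p$, $q$ and $r$ for primes, and write $P(x)$ for the number of
elements of $\PP$ not exceeding $x$. The purpose of this note is to give a simple proof
of the following theorem of Ford \cite{F}.

\begin{thm}\label{main}
For each prime $r$ there are constants $\delta>0$ and $c>0$ with the following property.
If $\PP$ satisfies \eqref{closed} and $r\notin\PP$, then $P(x)\le cx^{1-\delta}$ for all
$x\ge1$. The same bound holds for the number of positive integers $n\le x$ composed of
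primes from $\PP$.
\end{thm}

Ford traces condition \eqref{closed} back to Carmichael's work \cite{C} on whether Euler's
function $\phi$ takes some value exactly once. It also occurs in the study of groups with
perfect order subsets \cite{FKL2}, and Theorem \ref{main} has recently been applied to the
problem of unitary perfect numbers \cite{Mac}. Another consequence, also from \cite{F},
concerns the sequence $\phi(n),\phi(\phi(n)),\ldots$, whose prime divisors were investigated
by Luca and Pomerance \cite{LP}.

\begin{cor}
With $r$, $c$ and $\delta$ as in Theorem \ref{main}, there are at most $2cx^{1-\delta}$
positive integers $n\le x$ for which $r$ divides none of $\phi(n),\phi(\phi(n)),\ldots$.
\end{cor}

\begin{proof}
Call $n$ good if $r$ divides none of these iterates, and let $\PP$ consist of the primes
other than $r$ that divide some good integer. If $p$ divides a good $n$, then $p-1$ divides
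$\phi(n)$, which is good and prime to $r$. So $\PP$ satisfies \eqref{closed}. No good $n$ is
a multiple of $r^2$, so either $n$ or $n/r$ is an integer composed of primes from $\PP$.
\end{proof}

The union $\PP_r$ of all sets that satisfy \eqref{closed} and omit $r$ is itself such a set,
and it is the only one we need to consider. Its members are the primes $p$ from which $r$
cannot be reached by passing repeatedly from a prime $q$ to a prime factor of $q-1$; in other
words, $r$ is absent from the \emph{Pratt tree} of $p$. See Ford, Konyagin and Luca \cite{FKL}
for the theory of these trees.

\medskip

The proof in \cite{F}, which is the only earlier one known to us, has two main parts. The first
is a nonlinear recursion over the heights of Pratt trees, descending many levels at a time. It
reduces the theorem to showing that a matrix indexed by residue classes has spectral radius
less than 1. The second part bounds the spectral radius by means of a prime outside $\PP$ whose
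multiplicative group is generated by 2, 3 and 5. That prime is found by comparing a theorem of
Gupta and Murty \cite{GM} on Artin's conjecture with the bound $P(x)\ll x(\log x)^{-5/2}$,
which in turn needs a three-dimensional sieve and an estimate for smooth numbers. The lower
bound for Artin's conjecture recently announced in \cite{OAI} would shorten the second part, at
the price of a deeper input, and would leave the first part as it is.

From \cite{F} and \cite[\S2]{FKL} we keep the idea of sorting the primes into residue classes
to a large squarefree modulus. We make two changes. First, each prime is weighted by its
logarithm. Chebyshev's identity $\log m=\sum_{n\mid m}\Lambda(n)$ then turns \eqref{closed} into
a \emph{linear} inequality involving a single level of the tree, and this replaces the recursion.
Second, in place of primitive roots we use the trivial fact that every nonzero class modulo a
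prime $q$ contains one of $1,\ldots,q-1$, and hence an integer composed of primes less than $q$.

\medskip

\textbf{Outline of the paper.} In Section 2 we show that $\sum_{p\in\PP}1/p$ converges.
Section 3 contains the linear inequality, which concerns the sums of $p^{-s}\log p$ over
residue classes, for a suitable $s<1$. In Section 4 we bound these sums by examining the
classes where they are largest, and deduce Theorem \ref{main}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A preliminary sieve estimate}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

If $r=2$ then $\PP$ is empty and there is nothing to prove. For the rest of the paper, $r\ge3$
and $\PP=\PP_r$, and implied constants depend on $r$ alone. The primes less than $r$ form a set
satisfying \eqref{closed}, so they all belong to $\PP$. Let $T$ be the set of positive integers
composed of primes from $\PP$. Then $T$ contains $1,\ldots,r-1$, it contains $p-1$ for each
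$p\in\PP$, and it contains every divisor of each of its elements.

We begin with a standard estimate, argued as in the first half of \cite[Proposition 1]{F}.

\begin{prop}\label{sieve}
The quantity $\displaystyle Z=\sum_{m\in T}\frac1m=\prod_{p\in\PP}\Big(1-\frac1p\Big)^{-1}$ is finite.
\end{prop}

\begin{proof}
Brun's sieve \cite[Theorem 2.2]{HR} states that if $\omega(q)\le\min(2,q-1)$ residue classes are
removed modulo each prime $q\le\sqrt x$, then $O\big(x\prod_{q\le\sqrt x}(1-\omega(q)/q)\big)$
positive integers up to $x$ remain. A prime $q\equiv1\pmod r$ is not in $\PP$, so no element of
$\PP$ is $1$ modulo such a $q$. The elements exceeding $\sqrt x$ also avoid the class $0$ modulo
every $q\le\sqrt x$. Mertens' estimates \cite[Theorem 2.7 and Corollary 4.12]{MV},
\[
\sum_{q\le z}\frac1q=\log\log z+O(1),\qquad
\ssum{q\le z\\ q\equiv1\ (\mathrm{mod}\ r)}\frac1q=\frac{\log\log z}{r-1}+O(1)\qquad(z\ge2),
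\]
now give $P(x)\ll x(\log x)^{-1-1/(r-1)}$ for $x\ge4$. Hence $\sum_{p\in\PP}1/p$ converges, by
partial summation.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The main inequality}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We first fix some parameters, all depending only on $r$. Put
\[
B=r!\,Z,\qquad \eps=\tfrac14(2B)^{-r}.
\]
By Proposition \ref{sieve} there is a $y\ge r$ with $\prod_{p\in\PP,\,p>y}(1-1/p)^{-1}\le1+\eps$.
Let
\[
Q=r\prod_{p\in\PP,\ p\le y}p,
\]
and let $U$ be the set of reduced residue classes modulo $Q$. The number $Q$ is squarefree and is
divisible by every prime up to and including $r$. For each $d\mid Q$ we have
\begin{equation}\label{euler}
\frac{\phi(d)}{d}\ge\frac{r-1}{rZ},\qquad\qquad
\frac{\phi(d)}{d}\ssum{k\in T\\ (k,Q/d)=1}\frac1k\le1+\eps .
\end{equation}
The second inequality follows from the Euler product, since each prime factor of $k$ either divides
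$d$ or is an element of $\PP$ exceeding $y$.

Now let $x\ge r$ and $T_x=T\cap[1,x]$. Define $\eta=\eta(x)>0$ by the equation
\begin{equation}\label{eta}
\sum_{m\in T_x}\frac{(Qm)^{\eta}-1}{m}=\eps,
\end{equation}
whose left side increases continuously from $0$ to $\infty$ with $\eta$, and put $s=1-\eta$.
The term $m=1$ shows that $\eta\le\eta\log Q\le Q^\eta-1\le\eps\le\frac14$. Thus
\begin{equation}\label{basic}
s\ge\tfrac34,\qquad Q^\eta\le2,\qquad \sum_{m\in T_x}\frac1{m^s}\le Z+\eps,
\end{equation}
the last bound being immediate from \eqref{eta}. Theorem \ref{main} will follow once we know that
$\eta$ stays away from $0$ as $x$ grows.

Call a prime power \emph{exceptional} if it is a prime dividing $Q$, or is $q^i$ with $i\ge2$.
Since $s\ge\frac34$,
\begin{equation}\label{exc}
\sum_{n\text{ exceptional}}\frac{\Lambda(n)}{n^s}\ll1 .
\end{equation}
The other prime powers in $T_x$ are counted by the finite sums
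\[
W(b)=\ssum{p\in\PP,\ p\le x\\ p\equiv b\ (\mathrm{mod}\ Q)}\frac{\log p}{p^s}\qquad(b\in U).
\]
Let $M=\max_{b\in U}W(b)$.

Given $b\in U$, write $d=(b-1,Q)$ and
\[
\cA(b)=\{(k,a)\in T_x\times U:\ dka\equiv b-1 \!\!\pmod Q\}.
\]
The congruence here holds automatically modulo $d$, while $d$ and $b-1$ are both units modulo
$Q/d$. So the Chinese remainder theorem gives the following description.
\begin{itemize}
\item[$(*)$] An integer $k\in T_x$ occurs in $\cA(b)$ if and only if $(k,Q/d)=1$. It is then paired
with exactly $\phi(d)$ classes $a$, one for each reduced class modulo $d$.
\end{itemize}

The next lemma says that if $W(b)$ is close to the maximum $M$, then so is a weighted average of the
numbers $W(a)$ with $(k,a)\in\cA(b)$.

\begin{lem}\label{linear}
There is a constant $C>0$, depending only on $r$, such that for every $b\in U$, with $d=(b-1,Q)$,
\[
\sum_{(k,a)\in\cA(b)}\frac{M-W(a)}{(dk)^s}\le M-W(b)+2\eps M+C .
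\]
\end{lem}

\begin{proof}
For each prime $p$ counted by $W(b)$ we have $p-1\in T_x$ and
\[
\frac{\log p}{p^s}\le\frac{1+\log(p-1)}{(p-1)^s}
=\frac1{(p-1)^s}+\sum_{mn=p-1}\frac{\Lambda(n)}{m^sn^s}.
\]
Sum over $p$, noting that $m,n\in T_x$ and that the pair $(m,n)$ determines $p$. By \eqref{basic}
and \eqref{exc}, the terms $(p-1)^{-s}$ and the terms with $n$ exceptional contribute $O(1)$ in all.
In each remaining nonzero term, $n$ is a prime of $\PP$ lying in some class $a\in U$, and
$ma\equiv b-1\pmod Q$. This forces $m=dk$ with $(k,a)\in\cA(b)$. Therefore
\begin{equation}\label{sub}
W(b)\le\sum_{(k,a)\in\cA(b)}\frac{W(a)}{(dk)^s}+C .
\end{equation}
Next, $(dk)^\eta\le1+((Qk)^\eta-1)$. Using $(*)$, then \eqref{eta}, then \eqref{euler}, we get
\begin{equation}\label{mass}
\sum_{(k,a)\in\cA(b)}\frac1{(dk)^s}
=\frac{\phi(d)}{d}\ssum{k\in T_x\\ (k,Q/d)=1}\frac{(dk)^\eta}{k}
\le\frac{\phi(d)}{d}\Bigg(\ssum{k\in T\\ (k,Q/d)=1}\frac1k+\eps\Bigg)\le1+2\eps .
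\end{equation}
Multiply \eqref{mass} by $M$ and combine it with \eqref{sub}.
\end{proof}

\textbf{Remarks.} The count $(*)$ and the Euler product bound in \eqref{euler} come from
\cite[\S2]{FKL} and from \cite[Lemma 4.1 and (4.4)]{F}. Inserting a logarithm in order to split off
one prime factor is a classical device, familiar from Wirsing's work \cite{W} on multiplicative
functions.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Extremal residue classes and the proof of Theorem \ref{main}}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Since $r\notin\PP$, condition \eqref{closed} shows that $W(b)=0$ whenever $b\equiv1\pmod r$. We use
Lemma \ref{linear} to move from a class where $W$ is maximal to one of these, imposing the condition
$b\equiv1$ modulo the primes $2,3,5,\ldots,r$ one at a time.

\begin{lem}\label{bounded}
We have $M\ll1$, uniformly for $x\ge r$.
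\end{lem}

\begin{proof}
For $1\le j\le r$ let $R_j=\prod_{p\le j}p$, which divides $Q$, and put
\[
D_j=\min\{M-W(b):\ b\in U,\ b\equiv1\!\!\pmod{R_j}\}.
\]
Then $D_1=0$ and $D_r=M$. Writing $E=2\eps M+C$, we claim that
\begin{equation}\label{step}
D_{j+1}\le B(D_j+E)\qquad(1\le j<r).
\end{equation}

Let $b$ attain the minimum defining $D_j$, and let $d=(b-1,Q)$, so that $R_j\mid d$. If
$b\equiv1\pmod{R_{j+1}}$, then $D_{j+1}\le D_j$ and \eqref{step} holds. Otherwise $q=j+1$ is a prime
factor of $Q$ dividing neither $b-1$ nor $d$. Choose $k\in\{1,\ldots,j\}$ with
\[
dk\equiv b-1\pmod q .
\]
As $k<r\le x$, we have $k\in T_x$. Every prime factor of $k$ is at most $j$ and hence divides $d$, so
$(k,Q/d)=1$. By $(*)$, there are exactly $\phi(d)/\phi(R_j)$ classes $a\equiv1\pmod{R_j}$ with
$(k,a)\in\cA(b)$. Each of them satisfies $dka\equiv b-1\equiv dk\pmod q$, so that $a\equiv1\pmod q$.
Thus $a\equiv1\pmod{R_{j+1}}$, and $M-W(a)\ge D_{j+1}$.

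All terms of the sum in Lemma \ref{linear} are nonnegative. Keeping only those just found, and using
$s<1$, $k\le r-1$, $\phi(R_j)\le(r-1)!$ and \eqref{euler}, we obtain
\[
D_j+E\ge\frac{\phi(d)}{\phi(R_j)}\cdot\frac{D_{j+1}}{dk}
\ge\frac{r-1}{rZ}\cdot\frac{D_{j+1}}{(r-1)\,(r-1)!}=\frac{D_{j+1}}{B}.
\]
This proves \eqref{step}. It follows by induction that $D_j\le(2B)^jE$ for $1\le j\le r$. By the choice
of $\eps$,
\[
M=D_r\le(2B)^r(2\eps M+C)=\tfrac12M+(2B)^rC,
\]
and so $M\le2(2B)^rC$.
\end{proof}

\textbf{Remarks.} Gaining one congruence at each step is an idea of Ford \cite[Lemma 4.4]{F}. In that
lemma the multiplier $k$ is a power of 2, so 2 has to be a primitive root of the new prime. Ford applies
it to the primes 3 and 5, and then reaches a prime outside $\PP$ with a multiplier composed of 2, 3 and 5;
this is where the theorem of Gupta and Murty enters. When all the primes up to $r$ are visited in
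increasing order, the least positive residue is always an admissible multiplier.

\begin{proof}[Proof of Theorem \ref{main}]
Let $x\ge r$. By Lemma \ref{bounded} and \eqref{exc},
\[
\sum_{n\in T_x}\frac{\Lambda(n)}{n^s}\le\phi(Q)M+O(1)\ll1 .
\]
Apply the inequality $e^t-1\le te^t$, with $t=\eta\log(Qm)$, to each term of \eqref{eta}. Together with
Chebyshev's identity and \eqref{basic}, this gives
\[
\eps\le\eta\,Q^\eta\sum_{m\in T_x}\frac{\log Q+\log m}{m^s}
\le2\eta\Bigg(\sum_{m\in T_x}\frac1{m^s}\Bigg)\Bigg(\log Q+\sum_{n\in T_x}\frac{\Lambda(n)}{n^s}\Bigg)
\ll\eta .
\]
Hence $\eta\ge\delta$ for some $\delta\in(0,\frac14]$ depending only on $r$. By Rankin's trick and
\eqref{basic},
\[
P(x)\le\#T_x\le\sum_{m\in T_x}\Big(\frac xm\Big)^s\le(Z+1)\,x^{1-\delta}.
\]
For $1\le x<r$ both counts are at most $x\le rx^{1-\delta}$. The theorem therefore holds with
$c=\max(Z+1,r)$.
\end{proof}

\begin{thebibliography}{99}

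\bibitem{C} R. D. Carmichael, {\it Note on Euler's $\phi$-function},
Bull. Amer. Math. Soc. {\bf 28} (1922), 109--110.

\bibitem{F} K. Ford, {\it Sieving very thin sets of primes, and Pratt trees with missing primes},
Int. Math. Res. Not. IMRN (2014), 2955--2971. Numbering follows \texttt{arXiv:1212.3498}.

\bibitem{FKL} K. Ford, S. V. Konyagin and F. Luca, {\it Prime chains and Pratt trees},
Geom. Funct. Anal. {\bf 20} (2010), 1231--1258.

\bibitem{FKL2} K. Ford, S. V. Konyagin and F. Luca, {\it On groups with perfect order subsets},
Moscow J. Comb. Number Theory {\bf 2} (2012), no. 4.

\bibitem{GM} R. Gupta and M. Ram Murty, {\it A remark on Artin's conjecture},
Invent. Math. {\bf 78} (1984), 127--130.

\bibitem{HR} H. Halberstam and H.-E. Richert, {\it Sieve methods}, Academic Press, London, 1974.

\bibitem{LP} F. Luca and C. Pomerance, {\it Irreducible radical extensions and Euler-function chains},
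Integers {\bf 7} (2007), no. 2, paper A25.

\bibitem{Mac} T. Maciejewski, {\it Bounded-box reductions in the Subbarao--Warren problem for unitary
perfect numbers}, preprint (2026), \texttt{arXiv:2605.20475}.

\bibitem{MV} H. L. Montgomery and R. C. Vaughan, {\it Multiplicative number theory I. Classical theory},
Cambridge Univ. Press, 2007.

\bibitem{OAI} OpenAI, {\it Primitive roots for every admissible integer base}, preprint (October 2026),
\texttt{github.com/openai/math}.

\bibitem{W} E. Wirsing, {\it Das asymptotische Verhalten von Summen \"uber multiplikative Funktionen},
Math. Ann. {\bf 143} (1961), 75--102.

\end{thebibliography}

\end{document}
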